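\documentclass[reqno]{amsart}

\usepackage{times}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Cf}{\mathfrak{C}}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dv}{\mathrm{div}}

\title[Global Branches of Equilibria for Structured Population Models]
{Global Branches of Positive Equilibria for Age and Spatially Structured Population Models with Quasilinear and Degenerate Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}


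\begin{document}

\begin{abstract}
Positive equilibria of age-structured populations with density-dependent diffusion are studied in dependence on the intensity $n$ of the fertility. An unbounded continuum is shown to bifurcate from the trivial equilibrium at $n=1$ under assumptions of continuity, positivity, and compactness only. For diffusion in divergence form the branch covers the whole range $1<n<n_\infty$, where $n_\infty$ is determined by the vital rates at high densities and cannot be improved. The diffusion may degenerate at zero density.
\end{abstract}

\keywords{Age structure, nonlinear diffusion, degenerate diffusion, global bifurcation, a priori bounds.
\\
{\it Mathematics Subject Classifications (2020)}: 35B32, 35K59, 35K65, 47H11, 92D25.}

\maketitle

\section{Introduction}

\noindent We ask for which values of the fertility a population that is structured by age and disperses by nonlinear diffusion admits a positive equilibrium. In abstract form the models under consideration read
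\begin{align}
&\partial_t u+\partial_a u+A(u,a)u+\mu(u,a)u=0\ ,& t>0\ ,\quad a\in J\ ,\label{t1}\\
&u(t,0)=n\int_J b(u,a)\,u(t,a)\,\rd a\ ,& t>0\ .\label{t2}
\end{align}
The density $u(t,a)$ is a function of the spatial variable, and the age $a$ ranges over $J:=(0,a_m)$ with $a_m\in(0,\infty]$. The operator $A$ describes dispersal, $\mu$ is the death rate, and $nb$ is the birth rate, whose intensity $n$ serves as a parameter. See \cite{Webb} for background. Dispersal that is driven by crowding and ceases in empty regions goes back to Gurtin and MacCamy \cite{GM}, and time-dependent problems of this kind are treated in \cite{BI,Hernandez,Langlais}.

For fixed $u$, let $\Pi_u(a,\sigma)$ be the evolution operator generated by $A(u,\cdot)+\mu(u,\cdot)$ and put
\begin{equation}\label{ops}
S_uw:=\Pi_u(\cdot,0)w\ ,\qquad \ell_uv:=\int_J b(u,a)v(a)\,\rd a\ ,\qquad Q_u:=\ell_uS_u\ .
\end{equation}
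The equilibria of \eqref{t1}, \eqref{t2} are then the solutions of
\begin{equation}\label{eq}
u=n\,S_u\ell_u u\ ,
\end{equation}
and we normalize $b$ so that the spectral radius $r(Q_0)$ equals $1$. Without diffusion, $Q_u$ is a number and the picture is well understood. An unbounded continuum of positive equilibria, on which $nQ_u=1$, emanates from $(n,u)=(1,0)$, and equilibria exist for all $n>1$ if crowding eventually suppresses reproduction \cite{Cushing84,Cushing85,Pruess}.

With nonlinear diffusion, Walker \cite{W09} obtained a local curve of equilibria near $(1,0)$, assuming smooth coefficients, maximal regularity, and simplicity of the eigenvalue $r(Q_0)$. He extended it to an unbounded continuum, first when the nonlinear part of $A$ is of lower order \cite{W10} and then for quasilinear $A$ \cite{W13}; see also the survey \cite{W18}. The theorems of \cite{W13} are the strongest that we know of. They need a positive cone with nonempty interior and either analytic data and a simple eigenvalue, or $C^1$-data, a strongly positive $Q_0$, and maximal regularity along a homotopy. They do not say which values of $n$ are attained. The criteria for this in \cite{W10} require $r(Q_u)$ to be small for \emph{all} large $u$. This typically fails if the rates depend on the density locally in space, since a large population may leave most of the habitat empty. For linear diffusion see \cite{Delgado}, and for a fixed point approach to finite dimensional nonlinearities see \cite{CF}.

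Our first result, Theorem~\ref{T1}, yields a global continuum through $(1,0)$ on which $n\,r(Q_u)=1$, without differentiability, simplicity, irreducibility, interior points of the cone, or maximal regularity. It gives no smooth curve, and it needs a compactness assumption. This assumption cannot be dropped: under the hypotheses of the main theorem of \cite{W09}, the set of all positive equilibria may be bounded (Remark~\ref{R1}).

The main results concern the range of $n$ when $A=-\dv(D\nabla\,\cdot\,)$, where $D$, $\mu$, and $b$ depend on age, position, and density. We show that the branch covers all of
$$
1<n<n_\infty\ ,
$$
where $1/n_\infty$ is the net reproduction rate at high densities. It does not depend on $D$, and $n_\infty=\infty$ if $\mu\to\infty$ or $b\to0$ at high densities. This is proved for uniformly parabolic diffusion with measurable coefficients (Theorem~\ref{T2}) and for diffusion that vanishes at zero density (Theorem~\ref{T3}). In the latter case $Q_0$ is a multiplication operator, the branch emanates from the edge of its essential spectrum, and none of the bifurcation theorems quoted above applies. If $D$ depends on the local total population $U=\int_Ju\,\rd a$ and age enters only through a factor, then no condition on $D$ at high densities is needed at all (Corollary~\ref{C2}). In particular, $D=d(U)$ may be \emph{any} continuous function that is positive for $U>0$. The interval is optimal.

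Section~\ref{S2} contains the abstract theory. Global branches in cones without a simplicity assumption are due to Dancer \cite{Dancer}, following Rabinowitz \cite{Rabinowitz}. Dancer's continuum may return to the trivial line at other eigenvalues, and we use the structure of \eqref{eq} to exclude this. The perturbation by a positive source term in our proof is a classical device of that theory. Section~\ref{S3} treats diffusion in divergence form. There we use Nash's smoothing estimate \cite{Nash}, level set arguments in the manner of De Giorgi, and a logarithmic test function as in \cite{Moser}.

\section{Abstract Formulation}\label{S2}

Let $E$ and $X$ be real Banach spaces ordered by closed convex cones $E^+$ and $X^+$, with $E^+\cap(-E^+)=\{0\}$. We write $\ml_+$ for positive bounded linear operators. We suppose that $E^+$ has a quasi-interior point, that is,
\begin{equation}\label{H1}
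\text{there is } e\in E^+ \text{ with } \langle e',e\rangle>0 \text{ for every positive } e'\in E'\setminus\{0\}\ .
\end{equation}
This holds if $E^+$ has interior points, and also for $E=L_p$ with $p<\infty$. By the Hahn--Banach theorem, \eqref{H1} implies that $E^+-E^+$ is dense in $E$. Hence the Krein--Rutman theorem \cite[Thm.~3.1]{Amann76} applies: if $Q\in\ml_+(E)$ is compact and $r(Q)>0$, then $r(Q)$ is an eigenvalue of $Q$ and of $Q'$ with positive eigenvectors.

Let $G$ be a bounded, relatively open subset of $X^+$ containing $0$, with closure $\bar G$ and relative boundary $\partial G$. We suppose that
\begin{equation}\label{H2}
S_u\in\ml_+(E,X)\ \text{and}\ \ell_u\in\ml_+(X,E)\ \text{depend strongly continuously on } u\in\bar G\ ,
\end{equation}
and that
\begin{equation}\label{H3}
\sup_{u\in\bar G}\|\ell_u\|<\infty\ ,\qquad \{S_uw\,;\,u\in\bar G,\ \|w\|_E\le1\}\ \text{is relatively compact in } X\ .
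\end{equation}
A \emph{continuum} is a nonempty compact connected set. We use the following fact \cite{Whyburn}: in a compact metric space, every sequence of continua has a subsequence that converges in the Hausdorff distance to a continuum.

\subsection{Preliminaries}

The operators $Q_u:=\ell_uS_u\in\ml_+(E)$ are compact and uniformly bounded. They need not be norm continuous in $u$, but the following holds, as in the theory of collectively compact operators \cite{Anselone}.

\begin{lem}\label{L1}
Suppose \eqref{H1}--\eqref{H3}. Then $u\mapsto r(Q_u)$ is continuous on $\bar G$.
\end{lem}

\begin{proof}
Let $u_k\to u$ and write $Q_k:=Q_{u_k}$, $r_k:=r(Q_k)$, and $r:=r(Q_u)$. We may assume that $r_k\to\bar r$. By \eqref{H2} and \eqref{H3}, $(Q_kw_k)$ has a convergent subsequence whenever $(w_k)$ is bounded, and $Q_kw_k\to Q_uw$ whenever $w_k\to w$. If $\bar r>0$, then unit eigenvectors of $Q_k$ for $r_k$ subconverge to an eigenvector of $Q_u$ for $\bar r$. Hence $\bar r\le r$.

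Suppose that $\bar r<r$. Pick $\lambda\in(\bar r,r)$ which is not an eigenvalue of $Q_u$, and $B\in E^+\setminus\{0\}$ with $Q_uB=rB$. For large $k$, the Neumann series shows that $w_k:=(\lambda-Q_k)^{-1}B\in E^+$. If $(w_k)$ were unbounded, then $w_k/\|w_k\|$ would subconverge to an eigenvector of $Q_u$ for $\lambda$. So $(w_k)$ is bounded and subconverges to some $w\in E^+$ with $(\lambda-Q_u)w=B$. But then $w=-B/(r-\lambda)\notin E^+$, a contradiction.
\end{proof}

\subsection{Nonlinear Theory}

If $(n,u)$ solves \eqref{eq} and $u\ne0$, then $w:=n\ell_uu\neq0$ satisfies $w=nQ_uw$, so that $n\,r(Q_u)\ge1$. We look for solutions in the set
$$
\Pc:=\big\{(n,u)\in\R^+\times\bar G\,;\ u\ne0\,,\ u=nS_u\ell_uu\,,\ n\,r(Q_u)=1\big\}\ .
$$

\begin{thm}\label{T1}
Suppose \eqref{H1}--\eqref{H3} and $r(Q_0)>0$. Put $n_0:=1/r(Q_0)$ and let $\bar n>n_0$. Then there is a continuum in $[0,\bar n]\times\bar G$ which is contained in $\Pc\cup\{(n_0,0)\}$ and joins $(n_0,0)$ to
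$$
\Gamma:=\big(\{\bar n\}\times\bar G\big)\cup\big([0,\bar n]\times\partial G\big)\ .
$$
In particular, if \eqref{H2} and \eqref{H3} hold for every ball $G$ of $X^+$, then the connected component of $(n_0,0)$ in $\Pc\cup\{(n_0,0)\}$ is unbounded.
\end{thm}

\begin{proof}
For $\ve\in(0,1)$ the map
$$
F_\ve(n,u):=S_u\big(n\ell_uu+\ve e\big)\ ,\qquad (n,u)\in[0,\bar n]\times\bar G\ ,
$$
is continuous and takes values in a compact subset of $X^+$ that does not depend on $\ve$. For small $\ve$, the maps $tF_\ve(0,\cdot)$, $0\le t\le1$, have no fixed point on $\partial G$. Thus the fixed point index of $F_\ve(0,\cdot)$ on $G$ relative to $X^+$ is $1$. The Leray--Schauder continuation principle (the homotopy invariance of the index \cite[Sect.~11]{Amann76} combined with the separation lemma of \cite{Whyburn}) now gives a continuum $C_\ve$ of solutions to $u=F_\ve(n,u)$ which meets both $\{0\}\times G$ and $\Gamma$.

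We claim that $n\,r(Q_u)<1$ on $C_\ve$. Indeed, $w:=n\ell_uu+\ve e\in E^+$ satisfies $w=nQ_uw+\ve e$. If $r(Q_u)>0$ and $e'$ is a positive eigenfunctional of $Q_u'$ for $r(Q_u)$, then
$$
\big(1-n\,r(Q_u)\big)\langle e',w\rangle=\ve\langle e',e\rangle>0\ ,
$$
and the claim follows.

Along a sequence $\ve\to0$ the sets $C_\ve$ converge to a continuum $C$ that contains $(0,0)$ and meets $\Gamma$. Each $(n,u)\in C$ solves \eqref{eq}, and $n\,r(Q_u)\le1$ by Lemma~\ref{L1}. Hence $(n,u)\in\Pc$ if $u\neq0$, and $(n,u)\in I:=[0,n_0]\times\{0\}$ if $u=0$. Again by Lemma~\ref{L1}, the set $C':=(C\cap\Pc)\cup\{(n_0,0)\}$ is closed. Define a map on $C\subset C'\cup I$ as the identity on $C'$ and as the constant $(n_0,0)$ on $I$. It is continuous, since $C'$ and $I$ are closed and intersect only in $(n_0,0)$. Its image is a continuum in $C'$ that contains $(n_0,0)$, and it meets $\Gamma$ because $\Gamma\cap I=\emptyset$.
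\end{proof}

\subsection{Problems with Maximal Regularity}

We compare Theorem~\ref{T1} with \cite{W09,W13}. Let $E_0$ be an ordered Banach space, let $E_1$ be densely and compactly embedded in $E_0$, and let $1<p<\infty$. Put
$$
\E_0:=L_p(J,E_0)\ ,\qquad \E_1:=L_p(J,E_1)\cap W_p^1(J,E_0)\ ,\qquad E_\varsigma:=(E_0,E_1)_{1-1/p,p}\ .
$$
Let $E_\vartheta$ be densely and compactly embedded in $E_\varsigma$, let $\E_1$ be compactly embedded in a Banach space $\F$, and consider
\begin{equation}\label{MR}
\partial_au+\A(u)u=0\ ,\qquad u(0)=n\,\ell_uu\ .
\end{equation}

\begin{cor}\label{C1}
Let $\A\in C(\F,\ml(\E_1,\E_0))$ and $\ell\in C(\F,\ml(\E_1,E_\vartheta))$, and let $E_\vartheta^+$ have a quasi-interior point. For each $u$ in the $\F$-closure of a bounded subset of $\E_1^+$, suppose that $v\mapsto(\partial_av+\A(u)v,v(0))$ is an isomorphism from $\E_1$ onto $\E_0\times E_\varsigma$. Suppose also that $\ell_u$ and the solution operator $S_u:E_\varsigma\to\E_1$ of the homogeneous equation are positive. If $r(Q_0)=1$, then \eqref{MR} has an unbounded connected set of solutions in $\R^+\times\E_1^+$ that meets $\R\times\{0\}$ exactly in $(1,0)$.
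\end{cor}

\begin{proof}
Take $E:=E_\vartheta$ and $X:=\E_1$. The $\F$-closure of a ball of $\E_1^+$ is compact, and on it $S_u\in\ml(E_\varsigma,\E_1)$ and $\ell_u$ are norm continuous. The unit ball of $E_\vartheta$ is relatively compact in $E_\varsigma$. Hence \eqref{H2} and \eqref{H3} hold.
\end{proof}

If $E_\varsigma^+$ has interior points, then so has $E_\vartheta^+$. If $\E_1$ is reflexive, then the $u$ occurring in the corollary are just the elements of $\E_1^+$. Thus, for nonnegative birth rates, the differentiability, homotopy, simplicity, and strong positivity assumptions of \cite{W13} are not needed to obtain an unbounded continuum. In \cite[Thm.~2.4]{W09} the operator $\A$ is only required to be smooth on $\E_1$. In that generality no global result is possible.

\begin{rem}\label{R1}
{\rm Let $E_0=E_1=\R$, $J=(0,1)$, and $p=2$. Put $c_j(a):=\cos(2\pi k_ja)$, $j\in\Z$, with distinct positive integers $k_j$. Let $\zeta:\R\to[0,1]$ be smooth with $\zeta(s)=0$ for $s\le1/4$ and $\zeta(s)+\zeta(1-s)=1$. Define
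$$
g(t):=1+\big(1-\zeta(t-i)\big)c_i+\zeta(t-i)\,c_{i+1}\ ,\quad t\in[i,i+1]\ ,\quad i\in\Z\ ,
$$
$$
\tau(y):=2+\sum_{j\in\Z}j\,\zeta\Big(2\int_Jyc_j\,\rd a\Big)\ ,\quad y\in L_2(J)\ .
$$
Then $g:\R\to L_\infty(J)$ is smooth with $0\le g\le2$. The function $\tau$ is smooth, since its sum is locally finite by Bessel's inequality. For $t\in[i,i+1]$ we have $\tau(g(t))\ge i+2>t$, so $g\circ\tau$ has no fixed point.

Choose a smooth $\chi$ with $\chi(s)=1/s$ for $s\ge e^{-2}$, and set $\A(u):=g(\tau(-\chi(u)u'))$ and $\ell_uv:=c\int_Jv\,\rd a$, where $c$ is such that $Q_0=1$. Then $\A\in C^\infty(\E_1,L_\infty^+(J))$, and the hypotheses of \cite[Thm.~2.4]{W09} hold. If a solution of \eqref{MR} had $u(0)\ge1$, then $u\ge e^{-2}$, and $-u'/u$ would be a fixed point of $g\circ\tau$. So all nontrivial positive solutions satisfy $u\le1$, $|u'|\le2$, and $n\le e^2/c$. They form a bounded subset of $\R\times\E_1$.}
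\end{rem}

\begin{rem}
{\rm Without simplicity the branch need not be a smooth curve through $(1,0)$. Let $E_0=E_1=\R^2$ and $J=(0,1)$, denote integrals over $J$ by bars, and put $\A(u)v:=-(0,\bar u_1v_1)$ and $\ell_uv:=(\bar v_1+\bar v_2,\bar v_2)$. Corollary~\ref{C1} applies, and $Q_0$ is a Jordan block with eigenvalue $1$. For any solution, $u_1$ is a constant, and $2(1-n)^2=nu_1$ if $u_1\ne0$. Hence $u_1$ cannot be negative for $n$ near $1$. This also shows that geometric simplicity in \cite[Thm.~2.4]{W09} has to be read as algebraic simplicity, as in \cite{W10,W13}.}
\end{rem}

\section{Applications to Population Dynamics}\label{S3}

Let $\Om\subset\R^N$ be a bounded Lipschitz domain. We consider
\begin{equation}\label{P}
\begin{aligned}
&\partial_au-\dv\big(D(a,x,u,U)\nabla u\big)+\mu(a,x,u,U)\,u=0\quad\text{in } J\times\Om\ ,\\
&u(0,x)=n\int_Jb(a,x,u,U)\,u\,\rd a\ ,\qquad U(x):=\int_Ju(a,x)\,\rd a\ ,
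\end{aligned}
\end{equation}
with Dirichlet conditions, $V:=H_0^1(\Om)$, or no-flux conditions, $V:=H^1(\Om)$. Throughout, we fix $\kappa\ge0$, with $\kappa>0$ if $a_m=\infty$, and suppose that
\begin{equation}\label{G}
\begin{aligned}
&D,\mu,b\ \text{are measurable in}\ (a,x)\ \text{and continuous in}\ (u,U)\in[0,\infty)^2\ ,\\
&D\ \text{is a symmetric matrix}\ ,\qquad \mu\ge\kappa\ ,\qquad 0\le b\le b^*<\infty\ ,\\
&D\ \text{and}\ \mu\ \text{are bounded on}\ J\times\Om\times[0,L]^2\ \text{for each}\ L>0\ .
\end{aligned}
\end{equation}
We write $\|\cdot\|_q$ for the norm of $L_q(\Om)$, fix $s>2$ with $H^1(\Om)\hookrightarrow L_s(\Om)$, and put
$$
E:=L_2(\Om)\ ,\quad X:=L_1(J,L_2(\Om))\ ,\quad \pi(a):=e^{-\kappa a}\ ,\quad \Lambda:=\int_J\pi\,\rd a<\infty\ .
$$
The letter $T$ always denotes a finite number in $(0,a_m]$. For $\beta,m\in L_\infty^+(J)$ let
$$
\pi_m(a):=e^{-\int_0^am(\sigma)\,\rd\sigma}\ ,\qquad R(\beta,m):=\int_J\beta\,\pi_m\,\rd a\ .
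$$
We call $(\beta,m)$ an \emph{asymptotic bound} if $m\ge\kappa$ and there is $L_0>0$ such that
\begin{equation}\label{AB}
b\le\beta(a)\quad\text{and}\quad\mu\ge m(a)\qquad\text{whenever}\quad\min\{u,U\}\ge L_0\ ,
\end{equation}
and we set
$$
n_\infty:=\sup\big\{1/R(\beta,m)\,;\ (\beta,m)\ \text{is an asymptotic bound}\big\}\in(0,\infty]\ .
$$
Note that $n_\infty=\infty$ if $\mu\to\infty$ or $b\to0$ uniformly as $\min\{u,U\}\to\infty$.

\subsection{A Priori Estimates}

By \emph{frozen coefficients} we mean bounded measurable functions $D$, $\mu$, $b$ of $(a,x)$ alone, with $D$ symmetric and uniformly positive definite, $\mu\ge\kappa$, and $0\le b\le b^*$. For $w\in E$ there is then a unique solution $v=\Pi(\cdot,0)w$ of
$$
\partial_av-\dv(D\nabla v)+\mu v=0\ ,\qquad v(0)=w\ ,
$$
that belongs to $L_2((0,T),V)\cap H^1((0,T),V')$ for each $T$, see \cite[Ch.~XVIII]{DL}. We put $Q:=\int_Jb\,\Pi(a,0)\,\rd a$. A \emph{frozen equilibrium} with parameter $n$ is a function $u=\Pi(\cdot,0)u(0)\ge0$ with $u(0)=nQu(0)$. The following facts are standard.

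\begin{lem}\label{L2}
Let $w\in E^+$, $v=\Pi(\cdot,0)w$, and $z:=v/\pi$.

{\rm (a)} We have $v\ge0$ and $\|v(a)\|_q\le\pi(a)\|w\|_q$ for $1\le q\le\infty$. Moreover, the function $a\mapsto\|v(a)\|_1+\int_0^a\int_\Om\mu v$ is nonincreasing.

{\rm (b)} For $t\ge0$ and $a\in J$,
$$
\|(z(a)-t)_+\|_2^2+2\int_0^a\!\!\int_\Om D\nabla(z-t)_+\cdot\nabla(z-t)_+\le\|(w-t)_+\|_2^2\ .
$$

{\rm (c)} If $D\ge d_0>0$, $1\le p\le N$, and $1/q=1/p-1/N$, then
$$
\|v(a)\|_q\le C\pi(a)\big(1+a^{-1/2}\big)\|w\|_p\ ,
$$
where $C$ depends only on $d_0$ and $\Om$.

{\rm (d)} Let $D_k$, $\mu_k$ be uniformly bounded with $D_k\ge d_0>0$, and let $(w_k)$ be bounded in $E$. Then the corresponding solutions $v_k$ are relatively compact in $X$. If $D_k\to D$ and $\mu_k\to\mu$ a.e.\ and $w_k\to w$, then $v_k\to v$ in $X$.
\end{lem}

\begin{proof}
The function $z$ solves the same equation with $\mu-\kappa\ge0$ in place of $\mu$. Parts (a) and (b) follow by testing with the negative part of $z$, truncated powers of $z$, $\min\{v,\delta\}/\delta$, and $(z-t)_+$. For (c), Nash's argument \cite{Nash} gives $\|z(a)\|_2\le C(1+a^{-N/4})\|w\|_1$. It uses only the $L_1$-contraction, the lower bound of $D$, and the inequality $\|f\|_2^{2+4/N}\le C\|f\|_{H^1}^2\|f\|_1^{4/N}$. Duality gives the corresponding bound from $L_2$ to $L_\infty$, and (c) follows by interpolation with (a). Compactness in (d) follows from the Aubin--Lions lemma on $(0,T)$ and the decay in (a). The limit is identified by uniqueness.
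\end{proof}

The first estimate does not involve the diffusion.

\begin{lem}\label{L3}
Let $\bar nR(\beta,m)<1$ with $m\ge\kappa$. There is a constant $C$ such that $\|u(0)\|_1\le C$ for every frozen equilibrium with $n\le\bar n$ whose coefficients satisfy $b\le\beta$ and $\mu\ge m$ on the set $\{\min\{u,U\}\ge L_0\}$. The constant does not depend on the frozen coefficients.
\end{lem}

\begin{proof}
If $a_m<\infty$, let $T:=a_m$. Otherwise replace $(\beta,m)$ by $(b^*,\kappa)$ on $(T,\infty)$, with $T$ so large that still $\bar nR(\beta,m)<1$. The inequalities $b\le\beta$ and $\mu\ge m$ then hold outside the set $Z:=\{a<T,\ \min\{u,U\}<L_0\}$. The function $g(a):=\int_\Om\mathbf 1_Z\,u\,\rd x$ satisfies $\|g\|_{L_1(J)}\le(T+1)L_0|\Om|$. By Lemma~\ref{L2}(a), $M(a):=\|u(a)\|_1$ satisfies $M'\le-mM+mg$ in the sense of measures, whence
$$
M(a)\le\pi_m(a)M(0)+\|m\|_\infty\int_0^a\pi(a-\sigma)g(\sigma)\,\rd\sigma\ .
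$$
The birth condition now gives
\begin{align*}
M(0)&\le\bar n\int_J\beta M\,\rd a+\bar nb^*\|g\|_{L_1(J)}\\
&\le\bar nR(\beta,m)M(0)+\bar n\big(\Lambda\|\beta\|_\infty\|m\|_\infty+b^*\big)\|g\|_{L_1(J)}\ .\qedhere
\end{align*}
\end{proof}

For higher integrability, a lower bound on the diffusion is needed only where the population is large.

\begin{lem}\label{L4}
Let $u$ be a frozen equilibrium with $n\le\bar n$ and $\|u(0)\|_1\le K$.

{\rm (a)} If $D\ge d_0>0$, then $\|u(0)\|_\infty\le C(\bar n,K,d_0)$.

{\rm (b)} If $D\ge d_1>0$ on $J\times\{U\ge1\}$, then $\|u(0)\|_q\le C(\bar n,K,d_1,q)$ for all $q<\infty$.
\end{lem}

\begin{proof}
Put $w:=u(0)$, $z:=u/\pi$, and $c:=\bar nb^*$, so that $w\le cU$.

(a) Lemma~\ref{L2}(c) gives $\|w\|_q\le c\|U\|_q\le C\|w\|_p$ for $1/q=1/p-1/N$. Apply this $N$ times, starting from $p=1$.

(b) For $t\ge0$ let $F(t):=\|(w-t)_+\|_2$ and $Y:=\int_J\pi\,(z-t)_+\,\rd a\in V$. Then
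$$
U-\Lambda t\le Y\le U\ ,\qquad |\nabla Y|^2\le\Lambda\int_J|\nabla(z-t)_+|^2\,\rd a\ .
$$
Since $D\ge d_1$ where $Y>1$, Lemma~\ref{L2}(b) yields $\|(Y-1)_+\|_{H^1}\le CF(t)$. As $w-c(\Lambda t+1)\le c(Y-1)$, we obtain
\begin{equation}\label{DG}
\big\|\big(w-c(\Lambda t+1)\big)_+\big\|_s\le CF(t)\ ,\qquad t\ge0\ .
\end{equation}
For $t=0$ this gives $\|w\|_s\le C(1+\|w\|_2)$. Interpolation between $L_1$ and $L_s$ then bounds $F(0)$ in terms of $K$. Let $\lambda:=\max\{2,c(\Lambda+1)\}$ and $\gamma:=1/2-1/s$. For $t\ge1$, H\"older's inequality and \eqref{DG} imply
$$
F(\lambda t)\le CF(t)\,|\{w>\lambda t\}|^\gamma\le C(K/t)^\gamma F(t)\ .
$$
Iterating along $t=\lambda^j$, we see that $F$ decays faster than any power of $t$. The same is then true of $|\{w>2t\}|\le F(t)^2/t^2$.
\end{proof}

\subsection{Uniformly Parabolic Diffusion}

Suppose that
\begin{equation}\label{UP}
D(a,x,u,U)\ge d_0>0\ ,\qquad r(Q_0)=1\ ,
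\end{equation}
where $Q_0$ belongs to the coefficients at $u=U=0$. In this case a \emph{positive equilibrium} is a function $u\ne0$, with $u$ and $U$ bounded, that is a frozen equilibrium for the coefficients $D(a,x,u,U)$, $\mu(a,x,u,U)$, $b(a,x,u,U)$.

\begin{thm}\label{T2}
Suppose \eqref{G} and \eqref{UP}. Then there is an unbounded connected set $\Cf\subset\R^+\times X^+$ that contains $(1,0)$ and otherwise consists of positive equilibria of \eqref{P}. For every $n\in(1,n_\infty)$ there is $u$ with $(n,u)\in\Cf$.
\end{thm}

\begin{proof}
Fix $\bar n>1$ and $\rho>0$, and let $G:=\{u\in X^+\,;\,\|u\|_X<\rho\}$. Evaluate the coefficients at $(\min\{u,L\},\min\{U,L\})$ and define $S_u$ and $\ell_u$ as in \eqref{ops}. Every convergent sequence in $X$ has a subsequence along which $u$ and $U$ converge a.e. Hence Lemma~\ref{L2}(d) and dominated convergence give \eqref{H2} and \eqref{H3}, while \eqref{H1} holds with $e=1$. Theorem~\ref{T1} provides a continuum $C(\bar n,\rho)$ joining $(1,0)$ to $\Gamma$. On it $\|u(0)\|_2\le\bar nb^*\rho$. By Lemmas~\ref{L4}(a) and \ref{L2}(a), $u$ and $U$ are therefore bounded independently of $L$. For large $L$ the truncation has no effect, and $C(\bar n,\rho)$ consists of solutions to \eqref{P}.

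The union $\Cf$ of all $C(\bar n,\rho)$ is connected and unbounded. If $\bar n<n_\infty$, then Lemmas~\ref{L3} and \ref{L4} bound $\|u\|_X$ on $C(\bar n,\rho)$ independently of $\rho$. For large $\rho$ the continuum thus reaches $n=\bar n$.
\end{proof}

If the coefficients converge at high densities, then the effect of boundary losses and of spatial heterogeneity on the upper threshold can be taken into account.

\begin{prop}\label{P1}
In addition to \eqref{G} and \eqref{UP}, let $D$ and $\mu$ be bounded. Suppose that $(D,\mu,b)\to(D_\infty,\mu_\infty,b_\infty)(a,x)$ a.e.\ as $\min\{u,U\}\to\infty$, and let $Q_\infty$ belong to these limits. Then Theorem~\ref{T2} holds with $1/r(Q_\infty)$ in place of $n_\infty$.

If, moreover, $D$ is independent of $(u,U)$, and if $b_\infty\le b\le b(\cdot,\cdot,0,0)$ and $\mu(\cdot,\cdot,0,0)\le\mu\le\mu_\infty$, then there is no positive equilibrium for $n\notin[1,1/r(Q_\infty)]$.
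\end{prop}

\begin{proof}
For the first claim it suffices to show that $n\,r(Q_\infty)\ge1$ whenever $(n_k,u_k)$ are positive equilibria with $n_k\to n$ and $\|u_k\|_X\to\infty$. Let $D_k,\mu_k,b_k$ be their frozen coefficients. By Lemma~\ref{L2} we may assume that $v_k:=u_k/\|u_k\|_X$ converges to some $v\ne0$ in $X$, a.e., and weakly in $L_2((0,T),V)$, and that $\int_Jv_k\,\rd a$ converges a.e. At almost every point where $v>0$, both $u_k$ and $U_k$ tend to infinity. Hence $\mu_kv_k\to\mu_\infty v$ and $b_kv_k\to b_\infty v$ in $X$, and $(D_k-D_\infty)\mathbf 1_{\{v_k\ge\delta\}}\to0$ a.e.\ for each $\delta>0$. Testing with $\min\{v_k,\delta\}$ gives
$$
d_0\iint_{\{v_k<\delta\}}|\nabla v_k|^2\le\delta\|v_k(0)\|_1\le C\delta\ .
$$
Consequently $(D_k-D_\infty)\nabla v_k\to0$ in $L_1((0,T)\times\Om)$. So $v$ is a nonzero frozen equilibrium for the limit coefficients, and $n\,r(Q_\infty)\ge1$.

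In the second case, comparison gives $nQ_\infty w\le w\le nQ_0w$ for $w=u(0)$. The second inequality forces $n\ge1$. If $r:=r(Q_\infty)>0$, let $e'\ge0$ be a corresponding eigenfunction of $Q_\infty'$. Then $b_\infty e'\not\equiv0$, and $\Pi_\infty(a,0)w>0$ in $\Om$ for $a>0$ by comparison and Harnack's inequality \cite{Moser}. Thus $r\langle e',w\rangle=\langle e',Q_\infty w\rangle>0$, and the first inequality yields $nr\le1$.
\end{proof}

\subsection{Degenerate Diffusion}

Now let the coefficients depend on $(a,x,U)$ only. We suppose that, for some $C,\gamma_0>0$,
\begin{equation}\label{D1}
\begin{aligned}
&\text{for each}\ \delta>0\ \text{there is}\ d_\delta>0\ \text{with}\ D\ge d_\delta\ \text{for}\ U\ge\delta\ ,\\
&\omega(\delta):=\sup_{a,\,x,\,U\le\delta}|D|\to0\ \text{as}\ \delta\to0\ ,\qquad |D|+\mu\le C(1+U)^{\gamma_0}\ ,
\end{aligned}
\end{equation}
and that the map
\begin{equation}\label{D2}
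(x,U)\mapsto\big(b(\cdot,x,U),\mu(\cdot,x,U)\big)\in L_\infty(J)^2\ \text{is continuous at each point of}\ \bar\Om\times\{0\}\ .
\end{equation}
A typical example is $D=k(a,x)U^{\gamma_0}$ with $k$ measurable and bounded between positive constants. The operator $Q_0$ is now multiplication by the continuous function $R_0(x):=R(b(\cdot,x,0),\mu(\cdot,x,0))$, and the normalization reads
\begin{equation}\label{D3}
\max_{\bar\Om}R_0=1\ .
\end{equation}
Put $h_\delta(U):=\min\{1,(U-\delta)_+/\delta\}$. In this setting a \emph{positive equilibrium} is a function $u\in X^+\setminus\{0\}$ with the following properties.
\begin{itemize}
\item[(i)] For each $q<\infty$, $\|u(a)\|_q\le C_q\pi(a)$ for a.e.\ $a$.
\item[(ii)] For all $\delta$ and $T$, $h_\delta(U)u\in L_2((0,T),W^1_{3/2}(\Om))$, with zero trace in the Dirichlet case. We set $\nabla u:=\nabla(h_\delta(U)u)$ on $\{U>2\delta\}$ and $\nabla u:=0$ on $\{U=0\}$.
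\item[(iii)] We have $D\nabla u\cdot\nabla u\in L_1(J\times\Om)$, and
\begin{equation}\label{weak}
\int_J\!\int_\Om\big(-u\,\partial_a\vp+D\nabla u\cdot\nabla\vp+\mu u\vp\big)=n\int_J\!\int_\Om b\,u\,\vp(0,\cdot)
\end{equation}
for all $\vp\in C_c^1([0,a_m)\times\bar\Om)$, with support in $[0,a_m)\times\Om$ in the Dirichlet case.
\end{itemize}

\begin{thm}\label{T3}
Suppose \eqref{G} and \eqref{D1}--\eqref{D3}. Then there is an unbounded connected set $\Cf\subset\R^+\times X^+$ that contains $(1,0)$ and otherwise consists of positive equilibria of \eqref{P}. For every $n\in(1,n_\infty)$ there is $u$ with $(n,u)\in\Cf$.
\end{thm}

We shall apply Theorem~\ref{T1} to regularized problems. The main difficulty is to keep their solutions from collapsing to zero in the limit. For this we need a lower bound for the spectral radius, which is in the spirit of the variational formula of Donsker and Varadhan \cite{DV}.

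\begin{lem}\label{L5}
Let $D,\mu,b$ be frozen coefficients, and let $\vp\in H_0^1(\Om)\cap L_\infty(\Om)$ with $\|\vp\|_2=1$. Let $\beta,m\in L_\infty^+((0,T))$ be such that $b\ge\beta$ and $\mu\le m$ on $(0,T)\times\{\vp\ne0\}$. Then
$$
r(Q)\ge Re^{-I}\ ,\qquad\text{where}\quad R:=\int_0^T\beta\pi_m\,\rd a\ ,\quad I:=\int_0^T\!\!\int_\Om D\nabla\vp\cdot\nabla\vp\ .
$$
\end{lem}

\begin{proof}
We may assume $R>0$. Let $\lambda>0$ satisfy $\lambda r(Q)<1$, and put $w:=(1-\lambda Q)^{-1}1\ge0$ and $v:=\Pi(\cdot,0)w$. Set $z:=v+\eta$, where $\eta>0$ satisfies $\lambda\eta\int_0^T\beta\,\rd a\le1$. On $\{\vp\ne0\}$ we have $z(0)\ge1+\lambda\int_0^T\beta v\,\rd a\ge\lambda\int_0^T\beta z\,\rd a$. Jensen's inequality for the probability density $p:=\beta\pi_m/R$ therefore gives
\begin{equation}\label{Jen}
\log z(0)\ge\log(\lambda R)+\int_0^Tp(a)\log\frac{z(a)}{\pi_m(a)}\,\rd a\qquad\text{on}\ \{\vp\ne0\}\ .
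\end{equation}
Next we test the equation for $v$ with $\vp^2/z\in L_2((0,T),H_0^1(\Om))$. Since
$$
-D\nabla v\cdot\nabla(\vp^2/z)\ge-D\nabla\vp\cdot\nabla\vp
$$
and $v/z\le1$, we find
$$
\int_\Om\vp^2\log\frac{z(a)}{\pi_m(a)}\,\rd x\ge\int_\Om\vp^2\log z(0)\,\rd x-I\ ,\qquad 0\le a\le T\ .
$$
Integrating \eqref{Jen} against $\vp^2$ now yields $\log(\lambda R)\le I$. As $\lambda<1/r(Q)$ was arbitrary, the claim follows.
\end{proof}

For $\ve\in(0,1)$, let $(P_\ve)$ denote problem \eqref{P} with $U$ replaced by $\max\{\ve,\min\{U,1/\ve\}\}$ in the coefficients. These are then bounded and uniformly parabolic. Fix $\bar n>1$ and $\rho>0$. We call a sequence $(n_k,u_k)$ \emph{admissible} if $u_k\ge0$ (possibly $u_k=0$) solves $(P_{\ve_k})$ with parameter $n_k\le\bar n$, if $\|u_k\|_X\le\rho$, and if $\ve_k\to0$. We write $D_k,\mu_k,b_k,Q_k$ for the corresponding frozen data.

For fixed $\delta$ and large $k$ we have $D_k\ge d_\delta$ on $\{U_k\ge\delta\}$ and $|D_k|\le\omega(\delta)$ on $\{U_k\le\delta\}$. Also $\|u_k(0)\|_2\le\bar nb^*\|u_k\|_X$. Lemmas~\ref{L4}(b) and \ref{L2}(a) thus give
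\begin{equation}\label{E1}
\|u_k(a)\|_q\le C_q\pi(a)\ ,\qquad \|U_k\|_q+\|D_k(a)\|_q+\|\mu_k(a)\|_q\le C_q\ ,\qquad q<\infty\ .
\end{equation}
Lemma~\ref{L2}(b) with $t=0$ and the inequality $|\nabla U_k|^2\le\Lambda\int_J|\nabla(u_k/\pi)|^2\,\rd a$ give
\begin{equation}\label{E2}
\int_J\!\int_\Om D_k\nabla u_k\cdot\nabla u_k\le\|u_k(0)\|_2^2\ ,\qquad \|h_\delta(U_k)\|_{H^1}\le C_\delta\|u_k(0)\|_2\ .
\end{equation}

\begin{lem}\label{L6}
Let $(n_k,u_k)$ be admissible with $u_k\to0$ in $X$. Suppose that, for each $k$, either $u_k=0$ or $n_k\,r(Q_k)=1$. Then $r(Q_k)\to1$.
\end{lem}

\begin{proof}
Note that $u_k(0)\to0$ and $U_k\to0$ in $L_2(\Om)$.

\emph{Lower bound.} Let $\theta<1$ and pick $x_0\in\bar\Om$ with $R_0(x_0)=1$. Choose $T$ and $\eta>0$ such that $\beta:=(b(\cdot,x_0,0)-\eta)_+$ and $m:=\mu(\cdot,x_0,0)+\eta$ satisfy $\int_0^T\beta\pi_m\,\rd a\ge\theta$. By \eqref{D2} there are a ball $B\subset\Om$ and $\delta>0$ such that $b\ge\beta$ and $\mu\le m$ for $x\in B$ and $U\le2\delta$. Take $\vp\in C_c^\infty(B)$ with $\|\vp\|_2=1$ and put $\vp_k:=\vp\,(1-h_\delta(U_k))$. Then $\|\vp_k\|_2\to1$, and for $\delta'<\delta$ and large $k$,
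$$
\int_0^T\!\!\int_\Om D_k\nabla\vp_k\cdot\nabla\vp_k\le C\Big(\omega(\delta')+|\{U_k>\delta'\}|+\|\nabla h_\delta(U_k)\|_2^2\Big)\ ,
$$
with $C$ independent of $\delta'$ and $k$. By \eqref{E2} the left-hand side tends to zero. Lemma~\ref{L5}, applied with $\vp_k/\|\vp_k\|_2$, shows that $\liminf r(Q_k)\ge\theta$.

\emph{Upper bound.} Let $\theta>1$. By \eqref{D2}, \eqref{D3}, and compactness, there are finitely many balls $B_j$ covering $\bar\Om$, a number $\delta>0$, and bounded functions $\beta_j\ge0$, $m_j\ge\kappa$ with $R(\beta_j,m_j)\le\theta$, such that $b\le\beta_j$ and $\mu\ge m_j$ for $x\in B_j\cap\Om$ and $U\le\delta$. Choose $\vp_j\in C_c^\infty(B_j)$ with $\sum_j\vp_j^2=1$ on $\bar\Om$.

Let $v_k:=u_k$ if $u_k\neq0$. Otherwise let $v_k$ be the solution of the frozen equation whose initial value is a positive eigenfunction of $Q_k$ for $r(Q_k)$. In both cases $r(Q_k)v_k(0)=\int_Jb_kv_k\,\rd a$. We claim that, uniformly in $a$,
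\begin{equation}\label{err}
f_k(a):=\int_\Om\big(|D_k|+\mathbf 1_{\{U_k>\delta\}}\big)v_k(a)^2\,\rd x\le o(1)\,\pi(a)^2\|v_k(0)\|_2^2\ .
\end{equation}
Let $\delta'<\delta$. The set $\{U_k\le\delta'\}$ contributes at most $\omega(\delta')\pi(a)^2\|v_k(0)\|_2^2$. Its complement is empty if $u_k=0$. Otherwise fix $\alpha\in(2/s,1)$. By H\"older's inequality, \eqref{E1}, and \eqref{E2}, the complement contributes at most
$$
C\pi(a)^2|\{U_k>\delta'\}|^\alpha\le C\pi(a)^2\|h_{\delta'/2}(U_k)\|_s^{s\alpha}\le C_{\delta'}\pi(a)^2\|u_k(0)\|_2^{s\alpha}\ .
$$
Since $s\alpha>2$, this proves \eqref{err}.

Testing the equation for $v_k$ with $\vp_j^2v_k$, and using $D_k\nabla v_k\cdot\nabla(\vp_j^2v_k)\ge-v_k^2D_k\nabla\vp_j\cdot\nabla\vp_j$, we obtain
$$
\frac{\rd}{\rd a}\|\vp_jv_k\|_2^2+2m_j\|\vp_jv_k\|_2^2\le Cf_k\ .
$$
With \eqref{err} and $m_j\ge\kappa$ this gives
$$
\|\vp_jv_k(a)\|_2\le\pi_{m_j}(a)\|\vp_jv_k(0)\|_2+o(1)\sqrt a\,\pi(a)\|v_k(0)\|_2\ .
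$$
Therefore
\begin{align*}
r(Q_k)\|\vp_jv_k(0)\|_2&\le\int_J\Big(\beta_j(a)\|\vp_jv_k(a)\|_2+b^*f_k(a)^{1/2}\Big)\,\rd a\\
&\le\theta\|\vp_jv_k(0)\|_2+o(1)\|v_k(0)\|_2\ .
\end{align*}
Taking the Euclidean norm with respect to $j$ yields $\limsup r(Q_k)\le\theta$.
\end{proof}

\begin{lem}\label{L7}
Every admissible sequence has a subsequence that converges in $\R\times X$. The limit $(n,u)$ is a positive equilibrium of \eqref{P} unless $u=0$.
\end{lem}

\begin{proof}
Fix $\delta$ and $T$, and put $y_k:=h_\delta(U_k)u_k$. Since
$$
\nabla y_k=h_\delta(U_k)\nabla u_k+u_k\nabla h_\delta(U_k)\ ,
$$
the bounds \eqref{E1} with $q=6$ and \eqref{E2} show that $(y_k)$ is bounded in $L_2((0,T),W^1_{3/2}(\Om))$. Let $\vp\in C_c^\infty(\Om)$ and test the equation with $h_\delta(U_k)\vp$. We have $|D_k\xi|^2\le|D_k|\,D_k\xi\cdot\xi$, and $D_k$ is uniformly bounded where $\nabla h_\delta(U_k)\ne0$. Hence
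$$
|\langle\partial_ay_k,\vp\rangle|\le C_\delta\Big(1+\int_\Om D_k\nabla u_k\cdot\nabla u_k\,\rd x\Big)^{1/2}\|\vp\|_{W^1_\infty}\ .
$$
So $(\partial_ay_k)$ is bounded in $L_2((0,T),H^{-\sigma}(\Om))$ for $\sigma>1+N/2$. By the Aubin--Lions lemma \cite[Cor.~4]{Simon}, $(y_k)$ is relatively compact in $L_1((0,T)\times\Om)$. Moreover, $\|u_k-y_k\|_{L_1(J\times\Om)}\le2\delta|\Om|$, and large ages are controlled by \eqref{E1}. Thus $(u_k)$ is relatively compact in $L_1(J\times\Om)$, and then in $X$ by interpolation with \eqref{E1}.

We pass to a subsequence along which $(n_k,u_k)\to(n,u)$, with $u_k\to u$ and $U_k\to U$ a.e. Then (i) and (ii) hold. By \eqref{E1}, the coefficients converge in $L_q((0,T)\times\Om)$ for every $q<\infty$. Therefore
$$
h_{2\delta}(U_k)D_k\nabla u_k=h_{2\delta}(U_k)D_k\nabla y_k\ \rightharpoonup\ h_{2\delta}(U)D\nabla u\quad\text{in}\ L_1((0,T)\times\Om)\ .
$$
In the same way $(h_{2\delta}(U_k)D_k)^{1/2}\nabla u_k\rightharpoonup(h_{2\delta}(U)D)^{1/2}\nabla u$, and this sequence is bounded in $L_2$ independently of $\delta$ and $T$. Monotone convergence gives $D\nabla u\cdot\nabla u\in L_1(J\times\Om)$. The remainders $(1-h_{2\delta}(U_k))D_k\nabla u_k$ and $(1-h_{2\delta}(U))D\nabla u$ have norm at most $C_T\,\omega(4\delta)^{1/2}$ in $L_1((0,T)\times\Om)$ for large $k$. Hence $D_k\nabla u_k\rightharpoonup D\nabla u$ in this space. Also $\mu_ku_k\to\mu u$ in this space and $b_ku_k\to bu$ in $X$, so \eqref{weak} holds.
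\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Fix $\bar n>1$ and $\rho>0$, let $G:=\{u\in X^+\,;\,\|u\|_X<\rho\}$, and let $\ve_k\to0$. As in the proof of Theorem~\ref{T2}, each $(P_{\ve_k})$ satisfies \eqref{H1}--\eqref{H3}. By Lemma~\ref{L6} with $u_k=0$, its bifurcation value $n_0^k$ tends to $1$. For large $k$, Theorem~\ref{T1} thus gives a continuum $C_k$ that joins $(n_0^k,0)$ to $\Gamma$ and on which $n\,r(Q_u)=1$.

By Lemma~\ref{L7} the union of the $C_k$ is relatively compact. So a subsequence converges to a continuum $C(\bar n,\rho)$ joining $(1,0)$ to $\Gamma$. Each of its points $(n,u)$ is the limit of an admissible sequence. If $u\ne0$, it is a positive equilibrium by Lemma~\ref{L7}. If $u=0$, then $n=1$ by Lemma~\ref{L6}.

The union $\Cf$ of all $C(\bar n,\rho)$ is connected and unbounded. Let $\bar n<n_\infty$ and choose an asymptotic bound with $\bar nR(\beta,m)<1$. It remains valid for $(P_\ve)$ if $\ve\le1/L_0$. Lemmas~\ref{L3} and \ref{L4}(b) then bound $\|u\|_X$ on $C_k$ independently of $k$ and $\rho$. For large $\rho$, the continuum $C(\bar n,\rho)$ reaches $n=\bar n$.
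\end{proof}

\subsection{Arbitrary Diffusion at High Densities}

Theorems~\ref{T2} and \ref{T3} do not allow $D$ to decay as $U\to\infty$, and Theorem~\ref{T3} also restricts the growth of $D$ and $\mu$. Both restrictions can be removed if age enters the diffusion only through a factor, in particular if $D$ is independent of age.

\begin{cor}\label{C2}
Suppose \eqref{G} with coefficients depending on $(a,x,U)$ only, and let $D=\nu(a)D_0(x,U)$ with $\nu,1/\nu\in L_\infty^+(J)$. Suppose that the coefficients with $U$ replaced by $\min\{U,L\}$ satisfy \eqref{UP} for every $L>0$, or satisfy \eqref{D1}--\eqref{D3} for every $L>0$. Then there is a connected set that contains $(1,0)$, otherwise consists of bounded positive equilibria of \eqref{P}, and includes an equilibrium for every $n\in(1,n_\infty)$.
\end{cor}

\begin{proof}
Let $1<\bar n<n_\infty$ and choose an asymptotic bound with $\bar nR(\beta,m)<1$. With the convention $\pi_m(\infty):=0$, put
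$$
\psi(a):=\frac1{\pi_m(a)}\Big(\int_a^{a_m}(\bar n\beta+\eta)\,\pi_m\,\rd\sigma+\eta\,\pi_m(a_m)\Big)\ ,
$$
where $\eta>0$ is so small that $\psi(0)\le1$. Then $\psi$ is bounded between positive constants, and $m\psi-\psi'=\bar n\beta+\eta$.

Consider any frozen equilibrium with $n\le\bar n$ whose diffusion has the form $\nu(a)\tilde D(x)$ and whose rates satisfy $b\le\beta$ and $\mu\ge m$ where $U\ge L_0$. Put
$$
W:=\int_J\nu\psi u\,\rd a\in V\ ,\qquad L_1:=L_0\|\nu\psi\|_\infty\ ,\qquad \chi:=(W-L_1)_+\ .
$$
Testing with $\psi\chi$ gives
$$
\int_\Om\tilde D\nabla\chi\cdot\nabla\chi\,\rd x+\int_\Om\chi\Big(\int_J(\mu\psi-\psi')u\,\rd a-\psi(0)u(0)\Big)\,\rd x\le0\ .
$$
Where $\chi>0$ we have $U>L_0$, so the expression in parentheses is at least $\eta U$. Hence $\chi=0$. It follows that $U\le L_2:=L_1/\inf(\nu\psi)$ and $u\le\bar nb^*L_2$.

Now truncate the coefficients at some $L>\max\{L_0,L_2\}$. Then $(\beta,m)$ is still an asymptotic bound. The proof of Theorem~\ref{T2} or \ref{T3} gives a continuum in $[0,\bar n]\times X^+$ that joins $(1,0)$ to $\{n=\bar n\}$. Its elements are frozen equilibria of the above kind or limits of such. They satisfy $U\le L_2<L$ and hence solve \eqref{P}. The union of these continua over $\bar n$ has the required properties.
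\end{proof}

\subsection{Example}

The interval $(1,n_\infty)$ cannot be enlarged, whatever the diffusion is. Consider no-flux conditions and rates that do not depend explicitly on $x$. Let $b_0(a)$, $\mu_0(a)$ be their values at zero density. Suppose that they converge uniformly to bounded functions $b_\infty(a)$, $\mu_\infty(a)$ at high densities, and that
$$
b_\infty\le b\le b_0\ ,\qquad\mu_0\le\mu\le\mu_\infty\ ,\qquad R(b_0,\mu_0)=1\ .
$$
Then $r(Q_0)=1$ and $n_\infty=1/R(b_\infty,\mu_\infty)$. Taking $\vp=\vp(a)$ in \eqref{weak}, we see that $M(a):=\|u(a)\|_1$ satisfies
\begin{equation}\label{mass}
M'=-\int_\Om\mu u\,\rd x\ ,\qquad M(0)=n\int_J\!\int_\Om bu
\end{equation}
for every positive equilibrium. Thus $\pi_{\mu_\infty}M(0)\le M\le\pi_{\mu_0}M(0)$, and therefore $1\le n\le n_\infty$.

\subsection{Example}

Let $d\in C([0,\infty))$ be any function with $d(0)=0$ and $d(U)>0$ for $U>0$. Let $c\in C(\bar\Om)$ with $\min c=0$, and let $b_0,\mu_0\in L_\infty^+(J)$ with $\mu_0\ge\kappa$ and $R(b_0,\mu_0)=1$. Then the logistic problem
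$$
\partial_au-\dv\big(d(U)\nabla u\big)+\big(\mu_0(a)+c(x)+U\big)u=0\ ,\qquad u(0)=n\int_Jb_0\,u\,\rd a\ ,
$$
with no-flux conditions has a bounded positive equilibrium \emph{if and only if} $n>1$. Existence follows from Corollary~\ref{C2}, since $n_\infty=\infty$. Conversely, $\int_\Om Uu(a)\,\rd x>0$ for a.e.\ $a$ with $M(a)>0$. So \eqref{mass} gives $M(a)<\pi_{\mu_0}(a)M(0)$ for $a>0$, and hence $n>1$.

\begin{rem}
{\rm Two situations are not covered by the results on the range of $n$: a diffusion that decays at high densities and depends on age other than through a factor, and a diffusion that degenerates at $U=0$ on only a part of $J\times\Om$. We make no claim about uniqueness or stability of the equilibria.}
\end{rem}

\end{document}
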